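\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Seg}{\widetilde{\mathrm{Seg}}}

\begin{document}

\title{On spherical multiplicities and the dominant $q$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Vargulevich proved that quantum affine Schur--Weyl duality carries
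the reciprocal character of an affine Hecke algebra module to the dominant part
of the $q$-character. We give a short proof of their theorem.

We first express the whole $q$-character through multiplicities of spherical
modules in parabolic restrictions. Both sides of this identity are
multiplicative, so it can be checked on one-dimensional modules. Its dominant
terms are exactly the terms of the reciprocal character.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-character of Frenkel and Reshetikhin \cite{FR} determines the
composition factors of a finite-dimensional module over a quantum affine
algebra. Its dominant monomials already suffice for this purpose, and they are
central to Nakajima's computation of simple characters \cite{Nak04}.

In type $A$, Schur--Weyl duality \cite{CP} produces such modules from modules
over affine Hecke algebras. Gurevich and Vargulevich \cite{GV} found the Hecke
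counterpart of the dominant $q$-character, which they named the
\emph{reciprocal character}. This note has two aims:
\begin{itemize}
\item To give a short proof of their main theorem (Theorem \ref{thm:A}), in its
full generality.
\item To extend it to all monomials of the $q$-character (Theorem \ref{thm:B}).
\end{itemize}

The extension is what makes the proof short. Taking the dominant part destroys
multiplicativity, so a direct proof of Theorem \ref{thm:A} has to deal with
arbitrary products of segment modules. Theorem \ref{thm:B} is an equality of
ring homomorphisms, and only a single segment needs to be examined.

\subsection{Setup}

Throughout, $v\in\C^\times$ is not a root of unity and $N\geq1$ is an integer.

\subsubsection{Dominant monomials}

Let $\mathcal{C}_N$ be the category of finite-dimensional type $1$ modules over
$U_v(\widehat{\mathfrak{sl}}_{N+1})$, and let $G[N]$ be its Grothendieck ring.
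The $q$-character is a ring homomorphism \cite{FR}
\[
\chi^N:G[N]\to\Z[\mathscr{D}_N^{\pm1}],\qquad
\mathscr{D}_N=\{Y(i,a):1\leq i\leq N,\ a\in\C^\times\}.
\]
A monomial is \emph{dominant} if it has no negative exponent. Deleting all other
monomials from $\chi^N(W)$ leaves a polynomial $\chi^N_+(W)$.

\subsubsection{Segments}

A \emph{segment} of length $l\geq1$ with end $b\in\C^\times$ is a pair
$\Delta=[bv^{2-2l},b]$. Its \emph{points} are $b,bv^{-2},\ldots,bv^{2-2l}$,
always listed in this order. Let $\Z[\Seg]$ be the polynomial ring on the set of
all segments. Its monomials $\m$ are the \emph{multisegments}. We write
$\supp(\m)$ for the multiset of all points of the segments of $\m$, and call its
size $|\m|$ the \emph{degree} of $\m$.

Define a ring homomorphism $P_N:\Z[\Seg]\to\Z[\mathscr{D}_N]$ by
\[
P_N\bigl([av^{1-l},av^{l-1}]\bigr)=
\begin{cases} Y(l,a) & l\leq N,\\ 1 & l=N+1,\\ 0 & l>N+1.\end{cases}
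\]

\subsection{The reciprocal character}

Let $H_n$ be the affine Hecke algebra of $GL_n$ with parameter $v^2$. A segment
$\Delta$ of length $l$ defines a one-dimensional $H_l$-module $Z(\Delta)$; see
Section \ref{sect:hecke}. A multisegment $\n=\Delta_1\cdots\Delta_p$ is
\emph{right-aligned} if its segments have a common end. In that case the induced
module $\zeta(\n)=Z(\Delta_1)\times\cdots\times Z(\Delta_p)$ is simple.

Fix a total order $\prec$ on $\C^\times$ such that $a\prec av^2$ for all $a$.
For instance, one may list the cosets of $v^{2\Z}$ one after another, as in
\cite{GV}. Let $\m[b]$ be the part of a multisegment $\m$ formed by its segments
with end $b$. If $d_1\prec\cdots\prec d_r$ are the ends that occur in $\m$, its
\emph{indicator module} is
\[
\zeta(\m)^\otimes=\zeta(\m[d_1])\boxtimes\cdots\boxtimes\zeta(\m[d_r]).
\]
The reciprocal character of a finite-dimensional $H_n$-module $V$ is
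\[
\ch^\otimes(V)=\sum_{|\m|=n}\,[\Res V:\zeta(\m)^\otimes]\;\m\ \in\Z[\Seg].
\]
Here and below, $[\Res V:L]$ is the Jordan--H\"older multiplicity of $L$ in the
restriction of $V$ to the parabolic subalgebra over which $L$ is defined. The
choice of $\prec$ turns out to be immaterial (Section \ref{sect:order}).

Let $\F_N$ denote the Schur--Weyl functor from finite-dimensional $H_n$-modules
to $\mathcal{C}_N$.

\begin{theoremintro}[Gurevich--Vargulevich]\label{thm:A}
For every $n\geq0$ and every finite-dimensional $H_n$-module $V$,
\[
P_N(\ch^\otimes(V))=\chi^N_+(\F_N(V)).
\]
\end{theoremintro}

\subsection{The full $q$-character}

Let us relabel the variables $\mathscr{D}_N$ by the end and the length of the
corresponding segment:
\[
Y_{b,k}:=P_N([bv^{2-2k},b])=Y(k,bv^{1-k}),\qquad b\in\C^\times,\ 1\leq k\leq N.
\]
We also put $Y_{b,0}=Y_{b,N+1}=1$. For $a,b\in\C^\times$, define
\begin{equation}\label{eq:x}
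x_b(a)=
\begin{cases}
Y_{b,k}\,Y_{b,k-1}^{-1} & \text{if } a=bv^{2-2k} \text{ with } 1\leq k\leq N+1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For a finite multiset $\beta$ in $\C^\times$, let
$x_b(\beta)=\prod_{a\in\beta}x_b(a)$, the product taken with multiplicities.

Such a multiset is also a central character of $H_{|\beta|}$. Exactly one simple
module with this central character contains the sign character of the finite
Hecke algebra (Lemma \ref{lem:spherical}). We call it the \emph{spherical}
module $S(\beta)$.

Let $\mathcal{B}_n$ be the set of families $\bbeta=(\beta_b)_{b\in\C^\times}$ of
multisets with $\sum_b|\beta_b|=n$. For such a family we write
\[
S(\bbeta)^\otimes=S(\beta_{d_1})\boxtimes\cdots\boxtimes S(\beta_{d_r}),
\]
where the list $d_1\prec\cdots\prec d_r$ contains every $b$ with
$\beta_b\neq\emptyset$. Enlarging the list has no effect, since $S(\emptyset)$
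is the simple module over $H_0=\C$.

\begin{theoremintro}\label{thm:B}
For every $n\geq0$ and every finite-dimensional $H_n$-module $V$,
\begin{equation}\label{eq:full}
\chi^N(\F_N(V))=\sum_{\bbeta\in\mathcal{B}_n}
[\Res V:S(\bbeta)^\otimes]\;\prod_{b\in\C^\times}x_b(\beta_b).
\end{equation}
\end{theoremintro}

The factors $x_b(\beta_b)$ involve disjoint sets of variables, so dominance can
be tested for one $b$ at a time. The test says that $\beta_b$ is the support of
a right-aligned multisegment with end $b$, and this gives Theorem \ref{thm:A}.

\subsubsection{Example}

Let $N=1$ and write $Y_b=Y(1,b)$, so that $x_b(b)=Y_b$ and
$x_b(bv^{-2})=Y_b^{-1}$. The module $V=Z([1,1])\times Z([v^2,v^2])$ contains
$S(\{1,v^2\})=Z([1,v^2])$ once. This contributes $x_{v^2}(\{1,v^2\})=1$ to
\eqref{eq:full}. The restriction of $V$ to $H_1\otimes H_1$ consists of the
characters $(1,v^2)$ and $(v^2,1)$, which contribute
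\[
\sum_{d\prec d'}x_d(1)\,x_{d'}(v^2)
=Y_1Y_{v^2}+Y_1Y_{v^4}^{-1}+Y_{v^2}^{-1}Y_{v^4}^{-1},\qquad
\sum_{d\prec d'}x_d(v^2)\,x_{d'}(1)=0.
\]
The total is $(Y_1+Y_{v^2}^{-1})(Y_{v^2}+Y_{v^4}^{-1})$, as expected.

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:A} known to us is that of \cite{GV}.
It reduces to one integral block and passes to a limit $N\to\infty$ in a
completed ring. It then expands both sides, on each standard module, over two
families of bitableaux. The contributing bitableaux are characterized by the
existence of certain injections, and are matched by a bijection. None of these
steps is needed here. We start from the same classical facts as \cite{GV},
stated in Propositions \ref{prop:zel}, \ref{prop:cp} and \ref{prop:column}. The
observation that indicator modules have spherical tensor factors is also due to
\cite{GV}; we prove it below. We do not revisit their results on monomial bases.

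Our mechanism, a convolution of ring homomorphisms on Zelevinsky's bialgebra
\cite{Zel}, is a familiar one. An integral block of that bialgebra is a ring of
functions on unitriangular matrices \cite[Section 2]{LNT}, and a convolution is
evaluation at a product of matrices, as in Feigin's map at $q=1$ \cite{Ber}.
Ordered convolutions of a rescaled character also underlie \cite{ABS}.

Closest in spirit is the work of Frenkel and Mukhin \cite{FM}, who use
$q$-characters to study this bialgebra on the quantum affine side. Their
coproduct cuts a column tableau according to its entries, that is, according to
the index $k$ in \eqref{eq:x}. We cut according to the index $b$, which
separates the variables. Finally, Lemma \ref{lem:dominant} is a form of
Nakajima's dominance criterion for tableaux \cite[Section 4]{Nak03}.

\section{Modules over type $A$ affine Hecke algebras}\label{sect:hecke}

\subsection{Induction and restriction}

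The algebra $H_n$ has generators $T_1,\ldots,T_{n-1}$, satisfying the braid
relations, and commuting invertible generators $y_1,\ldots,y_n$. The remaining
relations are
\[
(T_i-v^2)(T_i+1)=0,\qquad T_iy_iT_i=v^2y_{i+1},\qquad
T_iy_j=y_jT_i\quad(j\neq i,i+1).
\]
The $T_i$ generate the finite Hecke algebra $H_n^{\fin}$, which is semisimple
because $v$ is not a root of unity. By results of Bernstein
\cite[Section 3]{Lus}, multiplication
$H_n^{\fin}\otimes\C[y_1^{\pm1},\ldots,y_n^{\pm1}]\to H_n$ is bijective, and
the symmetric Laurent polynomials in the $y_i$ are central. All modules will be
finite-dimensional.

For $n=n_1+\cdots+n_r$ with $n_j\geq0$, we have the parabolic subalgebra
$H_{n_1}\otimes\cdots\otimes H_{n_r}$ of $H_n$. Its simple modules are the outer
tensor products of simple modules. We denote restriction to it by
$\Res_{(n_1,\ldots,n_r)}$, and the module induced from
$V_1\boxtimes\cdots\boxtimes V_r$ by $V_1\times\cdots\times V_r$.

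Induction makes the sum $\RR$ of the Grothendieck groups of all $H_n$, $n\geq0$,
into a ring. Restriction gives additive maps
\[
\rho_r:\RR\to\RR^{\otimes r},\qquad
\rho_r[V]=\sum_{n_1+\cdots+n_r=n}[\Res_{(n_1,\ldots,n_r)}V].
\]

For a segment $\Delta$ with points $a_1,\ldots,a_l$, the module $Z(\Delta)$ is
the character $T_i\mapsto-1$, $y_i\mapsto a_i$ of $H_l$.

\begin{proposition}[Zelevinsky]\label{prop:zel}\leavevmode
\begin{enumerate}
\item\label{it:poly} The ring $\RR$ is commutative, and is generated by the
classes $[Z(\Delta)]$.
\item\label{it:mackey} The maps $\rho_r$ are ring homomorphisms.
\item\label{it:simple} If $\Delta_1,\ldots,\Delta_p$ are totally ordered by
inclusion, then $Z(\Delta_1)\times\cdots\times Z(\Delta_p)$ is simple.
\end{enumerate}
\end{proposition}

In \cite{Zel}, part \eqref{it:poly} is Theorem 1.9 and Corollary 7.5, part
\eqref{it:mackey} is the Mackey formula of Proposition 1.7, iterated, and part
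\eqref{it:simple} is a case of Theorem 4.2. For Hecke algebras whose parameter
is any non-root of unity, see \cite{Rog} and
\cite[Sections 1--2]{LNT}.\footnote{In \cite{LNT} the $T_i$ act on segment
modules by $v^2$. The involution $T_i\mapsto-v^2T_i^{-1}$,
$y_i\mapsto y_i^{-1}$ preserves parabolic subalgebras and exchanges the two
conventions.}

\subsection{Spherical modules}

We say that an $H_n$-module has \emph{support} $\beta=\{a_1,\ldots,a_n\}$, a
multiset, if every symmetric Laurent polynomial $f(y_1,\ldots,y_n)$ acts on it
by the scalar $f(a_1,\ldots,a_n)$. As $f$ is central, this can be checked on a
generating subspace. A simple module $L$ is generated by a common eigenvector of
the $y_i$, so it has a support $\supp(L)$, formed by the eigenvalues of that
vector. Likewise, if $V$ and $V'$ have supports $\beta$ and $\beta'$, then
$V\times V'$ and all its composition factors have support $\beta+\beta'$.

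Let $\mathrm{sgn}$ be the character $T_i\mapsto-1$ of $H_n^{\fin}$, and put
\[
\epsilon(V)=\dim\Hom_{H_n^{\fin}}(V,\mathrm{sgn}).
\]
The next lemma is classical, and we include its proof.

\begin{lemma}\label{lem:spherical}\leavevmode
\begin{enumerate}
\item\label{it:eps} The function $\epsilon$ defines a ring homomorphism
$\RR\to\Z$ with $\epsilon(Z(\Delta))=1$.
\item\label{it:unique} For each finite multiset $\beta$ in $\C^\times$, there is
a unique simple module $S(\beta)$ of support $\beta$ with
$\epsilon(S(\beta))\neq0$. It satisfies $\epsilon(S(\beta))=1$.
\item\label{it:aligned} If $\n$ is right-aligned, then
$\zeta(\n)\cong S(\supp(\n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:eps} Additivity follows from the semisimplicity of $H_n^{\fin}$. By
Bernstein's decomposition, $V\times V'$ is induced, as a module over the finite
Hecke algebra, from the $H_n^{\fin}\otimes H_{n'}^{\fin}$-module
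$V\boxtimes V'$. Frobenius reciprocity gives
$\epsilon(V\times V')=\epsilon(V)\epsilon(V')$. The value on $Z(\Delta)$ is
clear.

\eqref{it:unique} Consider the class $I=\prod_{a\in\beta}[Z([a,a])]\in\RR$. All
its constituents have support $\beta$. Conversely, a simple module of support
$\beta$ has a common eigenvector of the $y_i$, so it is a quotient of the
product of the $Z([a,a])$, $a\in\beta$, in some order. Since $\RR$ is
commutative, it is a constituent of $I$. Now $\epsilon(I)=1$ by \eqref{it:eps},
while $\epsilon$ takes non-negative integer values on simple modules. The claim
follows.

\eqref{it:aligned} The module $\zeta(\n)$ is simple by Proposition
\ref{prop:zel}\eqref{it:simple}. It has support $\supp(\n)$, and
$\epsilon(\zeta(\n))=1$ by \eqref{it:eps}.
\end{proof}

\section{Fundamental modules and their $q$-characters}

\subsection{The image of a segment}

Let $L(Y(l,a))\in\mathcal{C}_N$ be the fundamental module with highest monomial
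$Y(l,a)$. We use two published facts, with spectral parameters normalized as in
\cite{GV}.

\begin{proposition}[{\cite[Proposition 4.7, Theorem 7.6]{CP}; see also
\cite[Proposition 4.9]{KKK}}]\label{prop:cp}
The functor $\F_N$ is exact and takes induction products to tensor products, so
it induces a ring homomorphism $\RR\to G[N]$. It sends $Z([av^{1-l},av^{l-1}])$
to $L(Y(l,a))$ if $l\leq N$, to the trivial module if $l=N+1$, and to zero if
$l>N+1$.
\end{proposition}

The last two cases reflect the fact that, over $U_v(\mathfrak{sl}_{N+1})$, this
image is the $l$-th quantum exterior power of $\C^{N+1}$.

\begin{proposition}[{\cite[Proposition 4.6]{Nak03}}]\label{prop:column}
For $1\leq l\leq N$, with the convention $Y(0,\cdot)=Y(N+1,\cdot)=1$,
\begin{equation}\label{eq:column}
\chi^N(L(Y(l,a)))=\sum_{1\leq c_1<\cdots<c_l\leq N+1}\ \prod_{m=1}^l
\frac{Y(c_m,av^{l+c_m-2m})}{Y(c_m-1,av^{l+c_m-2m+1})}.
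\end{equation}
\end{proposition}

A change of indices turns the strict inequalities into weak ones.

\begin{lemma}\label{lem:segment}
For a segment $\Delta$ of any length, with points $a_1,\ldots,a_l$,
\begin{equation}\label{eq:segment}
\chi^N(\F_N(Z(\Delta)))=\sum_{b_1\preceq\cdots\preceq b_l}
x_{b_1}(a_1)\cdots x_{b_l}(a_l),
\end{equation}
where the $b_m$ range over $\C^\times$. Only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
Write $\Delta=[av^{1-l},av^{l-1}]$, so that $a_m=av^{l+1-2m}$. A term is
non-zero exactly when $b_m=a_mv^{2c_m-2}$ with $1\leq c_m\leq N+1$, for all $m$.
In that case
\[
x_{b_m}(a_m)=\frac{Y_{b_m,c_m}}{Y_{b_m,c_m-1}}
=\frac{Y(c_m,av^{l+c_m-2m})}{Y(c_m-1,av^{l+c_m-2m+1})},\qquad
\frac{b_{m+1}}{b_m}=v^{2(c_{m+1}-c_m-1)}.
\]
Thus $b_m\preceq b_{m+1}$ is equivalent to $c_m<c_{m+1}$, and the right-hand
sides of \eqref{eq:segment} and \eqref{eq:column} agree for $l\leq N$. For
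$l=N+1$, the only non-zero term has $c_m=m$ and $b_m=a_1$ for all $m$, and it
telescopes to $Y_{a_1,N+1}Y_{a_1,0}^{-1}=1$. For $l>N+1$ there is no non-zero
term. In each case Proposition \ref{prop:cp} finishes the proof.
\end{proof}

\subsection{Dominance at a single end}

\begin{lemma}\label{lem:dominant}
Fix $b\in\C^\times$. The map $\n\mapsto\supp(\n)$ is a bijection from the
multisegments whose segments all have end $b$ and length at most $N+1$, onto the
multisets $\beta$ for which $x_b(\beta)$ is a non-zero dominant monomial. For
these multisegments, $x_b(\supp(\n))=P_N(\n)$.
\end{lemma}

\begin{proof}
We have $x_b(\beta)\neq0$ exactly when $\beta$ consists of the points
$bv^{2-2k}$, $1\leq k\leq N+1$, with some multiplicities $\lambda_k\geq0$. Then
\[
x_b(\beta)=\prod_{k=1}^N Y_{b,k}^{\lambda_k-\lambda_{k+1}},
\]
which is dominant exactly when $\lambda_1\geq\cdots\geq\lambda_{N+1}$.

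On the other hand, $\supp(\n)=\beta$ says that $\n$ has $\lambda_k$ segments of
length at least $k$, for each $k$. Equivalently, it has
$\lambda_k-\lambda_{k+1}$ segments of length $k$, where $\lambda_{N+2}=0$. Such
an $\n$ exists exactly when the $\lambda_k$ are weakly decreasing. It is then
unique, and $P_N(\n)$ is the displayed monomial.
\end{proof}

\section{Comparison through Schur--Weyl duality}

\subsection{Proof of Theorem \ref{thm:B}}

For $b\in\C^\times$, define an additive map
$\psi_b:\RR\to\Z[\mathscr{D}_N^{\pm1}]$ by
\[
\psi_b[L]=\epsilon(L)\,x_b(\supp(L))\qquad\text{for simple } L.
\]
It is a ring homomorphism. Indeed, all composition factors of $L\times L'$ have
support $\supp(L)+\supp(L')$, so Lemma \ref{lem:spherical}\eqref{it:eps} gives
\[
\psi_b[L\times L']=\epsilon(L\times L')\,x_b(\supp(L)+\supp(L'))
=\psi_b[L]\,\psi_b[L'].
\]

For a finite non-empty set $D=\{d_1\prec\cdots\prec d_r\}\subset\C^\times$, form
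the convolution
\[
\Psi_D=\mathrm{mult}\circ(\psi_{d_1}\otimes\cdots\otimes\psi_{d_r})\circ\rho_r
\;:\;\RR\to\Z[\mathscr{D}_N^{\pm1}].
\]
This is again a ring homomorphism, by Proposition
\ref{prop:zel}\eqref{it:mackey} and the commutativity of the target.

By Lemma \ref{lem:spherical}\eqref{it:unique}, $\psi_b$ sends $S(\beta)$ to
$x_b(\beta)$ and kills the non-spherical simple modules. Hence $\Psi_D[V]$ is
the part of the sum \eqref{eq:full} in which $\beta_b=\emptyset$ for all
$b\notin D$. That sum has finitely many non-zero terms: in such a term, each
$a\in\beta_b$ is an eigenvalue of some $y_i$ on $V$, and
$b\in\{a,av^2,\ldots,av^{2N}\}$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\Psi_D[V]=\chi^N(\F_N(V))\qquad\text{for all sufficiently large } D.
\end{equation}

Both sides of \eqref{eq:goal} are ring homomorphisms in $[V]$, and $[V]$ is a
polynomial in finitely many classes $[Z(\Delta)]$ by Proposition
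\ref{prop:zel}\eqref{it:poly}. So we may assume that $V=Z(\Delta)$, with points
$a_1,\ldots,a_l$.

The terms of $\rho_r[Z(\Delta)]$ correspond to the ways of cutting the list
$a_1,\ldots,a_l$ into $r$ consecutive, possibly empty, blocks. In each term, the
$j$-th tensor factor is one-dimensional, has $\epsilon=1$, and has the $j$-th
block as its support. Record a cutting by setting $b_m=d_j$ when $a_m$ lies in
the $j$-th block. We obtain
\[
\Psi_D[Z(\Delta)]=
\sum_{\substack{b_1\preceq\cdots\preceq b_l\\ b_1,\ldots,b_l\in D}}
x_{b_1}(a_1)\cdots x_{b_l}(a_l).
\]
For large $D$ this equals $\chi^N(\F_N(Z(\Delta)))$, by Lemma
\ref{lem:segment}. \qed

\subsection{Proof of Theorem \ref{thm:A}}

We take the dominant part of \eqref{eq:full}. The factor $x_b(\beta_b)$ involves
only the variables $Y_{b,1},\ldots,Y_{b,N}$, and these sets of variables are
disjoint for distinct $b$. So $\prod_bx_b(\beta_b)$ is a non-zero dominant
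monomial if and only if each of its factors is.

By Lemma \ref{lem:dominant}, the families $\bbeta\in\mathcal{B}_n$ with this
property correspond bijectively, through $\beta_b=\supp(\m[b])$, to the
multisegments $\m$ of degree $n$ whose segments have length at most $N+1$. These
are precisely the multisegments of degree $n$ with $P_N(\m)\neq0$. Under this
correspondence, Lemmas \ref{lem:dominant} and
\ref{lem:spherical}\eqref{it:aligned} give
\[
\prod_bx_b(\beta_b)=P_N(\m),\qquad S(\bbeta)^\otimes\cong\zeta(\m)^\otimes.
\]
Therefore
\[
\chi^N_+(\F_N(V))=\sum_{|\m|=n}[\Res V:\zeta(\m)^\otimes]\,P_N(\m)
=P_N(\ch^\otimes(V)),
\]
as claimed. \qed

\subsection{Complements}

We close with two consequences. Both use the fact that $P_N$ is injective in
degree $n$ when $N\geq n$.

\subsubsection{Integral decomposition}\label{sect:order}

Theorem \ref{thm:A} with $N\geq n$ shows that $\ch^\otimes$ does not depend on
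$\prec$. Suppose next that the eigenvalues of the $y_i$ on $V$ and on $V'$ lie
in disjoint unions of cosets of $v^{2\Z}$. By Theorem \ref{thm:B}, the
$q$-characters of $\F_N(V)$ and $\F_N(V')$ involve disjoint sets of variables.
The dominant part of their product is then the product of their dominant parts.
Taking $N$ large, we get
$\ch^\otimes(V\times V')=\ch^\otimes(V)\,\ch^\otimes(V')$. So our
$\ch^\otimes$ also agrees with the second definition in \cite{GV}, which extends
it from the integral block one coset at a time.

\subsubsection{Counting for standard modules}

A counting formula for reciprocal multiplicities, which in \cite{GV} is the
route to Theorem \ref{thm:A}, can now be read off from it.

\begin{corollary}
Let $\m=\Delta_1\cdots\Delta_p$ and $\n$ be multisegments of degree $n$, and let
$a^i_1,a^i_2,\ldots$ be the points of $\Delta_i$. Then
$[\Res(Z(\Delta_1)\times\cdots\times Z(\Delta_p)):\zeta(\n)^\otimes]$ is the
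number of arrays $b^i_j\in a^i_jv^{2\Z_{\geq0}}$, with
$b^i_1\preceq b^i_2\preceq\cdots$ for each $i$, for which the Laurent monomial
\[
\theta=\prod_{i,j}\,[a^i_j,b^i_j]\,[v^2a^i_j,b^i_j]^{-1}
\]
equals $\n$. Here $[v^2b,b]$ is read as $1$.
\end{corollary}

\begin{proof}
Take $N\geq n$. By Theorem \ref{thm:A} and Lemma \ref{lem:segment}, the
multiplicity counts the arrays for which every $[a^i_j,b^i_j]$ has length at
most $N+1$ and $P_N(\theta)=P_N(\n)$. For such an array, $\theta\n^{-1}$ is a
product of non-negative powers of segments of length $N+1$. It has degree $0$,
so $\theta=\n$. Conversely, suppose that $\theta=\n$. A longest segment among
the $[a^i_j,b^i_j]$ cannot cancel in $\theta$, so it divides $\n$ and has length
at most $N$.
\end{proof}

For integral $\m$, grouping equal consecutive entries turns these arrays into
the dominant bitableaux of \cite[Section 5]{GV}.

\begin{thebibliography}{KKK18}

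\bibitem[ABS06]{ABS} M.~Aguiar, N.~Bergeron and F.~Sottile,
\emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations},
Compos. Math. \textbf{142} (2006), 1--30.

\bibitem[Ber96]{Ber} A.~Berenstein,
\emph{Group-like elements in quantum groups, and Feigin's conjecture},
arXiv:q-alg/9605016.

\bibitem[CP96]{CP} V.~Chari and A.~Pressley,
\emph{Quantum affine algebras and affine Hecke algebras},
Pacific J. Math. \textbf{174} (1996), 295--326.

\bibitem[FM02]{FM} E.~Frenkel and E.~Mukhin,
\emph{The Hopf algebra $\mathrm{Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$},
Selecta Math. (N.S.) \textbf{8} (2002), 537--635.

\bibitem[FR99]{FR} E.~Frenkel and N.~Reshetikhin,
\emph{The $q$-characters of representations of quantum affine algebras and
deformations of $\mathcal{W}$-algebras},
Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[GV26]{GV} M.~Gurevich and A.~Vargulevich,
\emph{On reciprocal characters and the quantum affine Schur--Weyl duality},
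arXiv:2605.23609.

\bibitem[KKK18]{KKK} S.-J.~Kang, M.~Kashiwara and M.~Kim,
\emph{Symmetric quiver Hecke algebras and R-matrices of quantum affine
algebras}, Invent. Math. \textbf{211} (2018), 591--685.

\bibitem[LNT03]{LNT} B.~Leclerc, M.~Nazarov and J.-Y.~Thibon,
\emph{Induced representations of affine Hecke algebras and canonical bases of
quantum groups}, in: Studies in memory of Issai Schur, Progr. Math.
\textbf{210}, Birkh\"auser, 2003, 115--153.

\bibitem[Lus89]{Lus} G.~Lusztig,
\emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Nak03]{Nak03} H.~Nakajima,
\emph{$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$,
$D_n$}, Contemp. Math. \textbf{325} (2003), 141--160.

\bibitem[Nak04]{Nak04} H.~Nakajima,
\emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine
algebras}, Ann. of Math. (2) \textbf{160} (2004), 1057--1097.

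\bibitem[Rog85]{Rog} J.~D.~Rogawski,
\emph{On modules over the Hecke algebra of a $p$-adic group},
Invent. Math. \textbf{79} (1985), 443--465.

\bibitem[Zel80]{Zel} A.~V.~Zelevinsky,
\emph{Induced representations of reductive $\mathfrak{p}$-adic groups. II. On
irreducible representations of $GL(n)$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
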